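\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cop}{\operatorname{cop}}

\begin{document}

\title[Completions of weak multiplier Hopf ${}^*$-algebras]
{Completions of weak multiplier Hopf ${}^*$-algebras to $C^*$-algebraic quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


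\keywords{Weak multiplier Hopf algebra, Positive integral, Quasi-invariance, Locally compact quantum groupoid, Duality}

\begin{abstract}
We determine which weak multiplier Hopf ${}^*$-algebras can be completed to a $C^*$-algebraic quantum groupoid of separable type. Kahng constructed a completion from a faithful positive left integral, a faithful positive right integral, and a quasi-invariance assumption. We replace these three hypotheses by a single weaker one, which is also necessary: no non-zero element of the source algebra is annihilated by all positive left integrals. The completed $C^*$-bialgebra is unique, and the construction commutes with duality. Along the way, we diagonalize the square of the antipode, the modular automorphism and the modular element.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Kustermans and Van Daele \cite{KuVD} proved that a multiplier Hopf ${}^*$-algebra with one non-zero positive left integral can be completed to a $C^*$-algebraic quantum group. Faithfulness of the integral, a positive right integral, and an analytic structure \cite{Ku} all come as consequences. De Commer and Van Daele \cite{DCVD} later showed that the modular data are diagonalizable. They also proved a converse: a multiplier Hopf ${}^*$-algebra lying in the $C^*$-algebra of a locally compact quantum group has positive integrals.

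For quantum groupoids, the corresponding algebraic objects are the {\em weak multiplier Hopf ${}^*$-algebras\/} of Van Daele and Wang \cite{VDW1}, \cite{VDW2}, \cite{VDW3}. The $C^*$-algebraic objects are the {\em locally compact quantum groupoids of separable type\/} of Kahng and Van Daele \cite{KVD1}, \cite{KVD2}. (See \cite{BNS}, \cite{DCT}, \cite{Timm} for related results in finite, compact and proper settings.) The passage from the first class to the second is due to Kahng \cite[Theorem~6.3]{K}. He assumes a faithful positive left integral $\varphi$ and a faithful positive right integral. He also assumes {\em quasi-invariance\/}: the modular automorphism of $\varphi$ must preserve the distinguished functional $\nu$ on the source algebra $\cB$. The compatibility of the construction with duality is left open there.

The purpose of this paper is to find the exact hypothesis. We prove that a weak multiplier Hopf ${}^*$-algebra $(\cA,\Delta)$ has a completion {\em if and only if\/}
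\begin{equation}\tag{P}
\begin{gathered}
\text{for every non-zero $x\in\cB$, there is a positive left integral}\\
\text{that does not vanish identically on $\cA x$.}
\end{gathered}
\end{equation}
For $\cB=\mathbb C$ this is the hypothesis of \cite{KuVD}. In the ``if'' part, neither faithfulness, nor a right integral, nor quasi-invariance is assumed. In the ``only if'' part, $\cA$ is merely a dense ${}^*$-subalgebra with the same comultiplication, and is not assumed to be integrable. Quasi-invariance turns out to be a normalization of $\varphi$, which can always be arranged, and it is equivalent to $\varphi\circ S^2=\varphi$. We also show that the completed $C^*$-bialgebra is unique, and that the completion of the dual is the dual of the completion.

Sections~\ref{sec3} and \ref{sec5} adapt the finite-dimensionality arguments of \cite{DCVD} to a non-trivial base, where integrals are neither unique nor automatically faithful. The partial isometry $W$ of Section~\ref{sec4} is taken from \cite{K}, but the main theorem of that paper is not used.

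The paper is organized as follows. Section~\ref{sec1} fixes the algebraic framework. In Section~\ref{sec2}, we build a faithful, suitably normalized integral out of (P). In Section~\ref{sec3}, we diagonalize its modular data and classify the faithful positive left integrals. The $C^*$-bialgebra and its invariant weights are constructed in Section~\ref{sec4}, and Section~\ref{sec5} contains the converse. The main theorem and the duality theorem are in Section~\ref{sec6}.

\section{The algebraic framework}\label{sec1}

\subsection{Weak multiplier Hopf ${}^*$-algebras}

Throughout, $(\cA,\Delta)$ is a weak multiplier Hopf ${}^*$-algebra in the sense of \cite{VDW1}, with counit $\varepsilon$, antipode $S$ and canonical idempotent $E=\Delta(1)=E^*$. We write $\odot$ for the algebraic tensor product and $\varsigma$ for the flip. The following facts are in \cite{VDW1}, \cite{VDW2}; see also \cite[Section~1]{K}.

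The pair $(\cA,\Delta)$ is regular, $\Delta$ is full, and $\cA$ has local units. The antipode is an anti-automorphism with $S(a^*)=S^{-1}(a)^*$, $\Delta S=\varsigma(S\ot S)\Delta$ and $\varepsilon S=\varepsilon$. The pair $(\cA,\Delta^{\cop})$ is again a weak multiplier Hopf ${}^*$-algebra, with antipode $S^{-1}$. The elements $\Delta(a)(1\ot b)$ span $E(\cA\odot\cA)$, and so do the elements $\Delta(a)(b\ot1)$. Their adjoints span $(\cA\odot\cA)E$. In the Sweedler notation, $\sum a_{(1)}S(a_{(2)})a_{(3)}=a$, and
\begin{equation}\label{sweedler}
\begin{aligned}
\sum a_{(1)}\ot a_{(2)}S(a_{(3)})&=E(a\ot1),\\
\sum a_{(2)}S^{-1}(a_{(1)})\ot a_{(3)}&=E(1\ot a).
\end{aligned}
\end{equation}

The source algebra $\cB$ is spanned by the multipliers $\varepsilon_s(a)=\sum S(a_{(1)})a_{(2)}$, and the target algebra is $\cC=S(\cB)$. These are commuting ${}^*$-subalgebras of $M(\cA)$, with $\cB\cA=\cC\cA=\cA$, and they are the left and right legs of $E$. For $x\in\cB$ and $y\in\cC$, we have
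\begin{equation}\label{sep}
E(x\ot1)=E(1\ot S(x)),\qquad (1\ot y)E=(S(y)\ot1)E,
\end{equation}
and these elements lie in $\cB\odot\cC$. For $x\in M(\cB)$ and $y\in M(\cC)$,
\begin{equation}\label{base}
\Delta x=E(1\ot x)=(1\ot x)E,\qquad \Delta y=E(y\ot1)=(y\ot1)E.
\end{equation}
There are unique functionals $\nu$ on $\cB$ and $\mu$ on $\cC$ with $(\nu\ot\id)(E)=1$ and $(\id\ot\mu)(E)=1$.

\subsection{Integrals}\label{sub1.2}

A {\em left integral\/} is a non-zero functional $\varphi$ on $\cA$ such that $T(a):=(\id\ot\varphi)(\Delta a)\in M(\cC)$ for all $a$. A {\em right integral\/} is a non-zero functional $\psi$ such that $T'(a):=(\psi\ot\id)(\Delta a)\in M(\cB)$ for all $a$. Then $T$ is a $\cC$-bimodule map into $\cC$ with $\mu T=\varphi$, and $T'$ is a $\cB$-bimodule map into $\cB$ with $\nu T'=\psi$ \cite[Propositions~1.6, 1.8]{K}. By \cite[Proposition~1.5]{VDW3},
\begin{align}
S\bigl((\id\ot\varphi)(\Delta(a)(1\ot b))\bigr)&=(\id\ot\varphi)\bigl((1\ot a)\Delta(b)\bigr),\label{SL}\\
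S\bigl((\psi\ot\id)((a\ot1)\Delta(b))\bigr)&=(\psi\ot\id)\bigl(\Delta(a)(b\ot1)\bigr).\label{SR}
\end{align}
If $\varphi$ is a left integral, then $\varphi S$ is a right integral and $\varphi S^2$ is a left integral. By \eqref{base}, $\varphi(x\,\cdot\,x')$ is left invariant for $x,x'\in M(\cB)$. A positive functional on $\cA$ is self-adjoint, and it is faithful exactly when $\varphi(a^*a)>0$ for all $a\ne0$.

Let $\varphi$ be a faithful left integral. Since $\Delta$ is full, the elements $(\id\ot\varphi)(\Delta(a)(1\ot b))$ span $\cA$. By \cite[Propositions~1.7--1.9]{VDW3}:
\begin{itemize}
\item there is an automorphism $\sigma$ of $\cA$ with $\varphi(ab)=\varphi(b\sigma(a))$;
\item every left integral equals $\varphi(\,\cdot\,y)$ for some $y\in M(\cB)$;
\item $\varphi S=\varphi(\,\cdot\,\delta)$ for an invertible $\delta\in M(\cA)$, the {\em modular element\/}.
\end{itemize}
The modular automorphism of $\varphi S$ is $\sigma'=S^{-1}\sigma^{-1}S=\Ad\delta\circ\sigma$. By \cite[Propositions~7.4, 7.5]{K}, whose short proofs use only the facts above,
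\begin{equation}\label{Dsigma}
\Delta\sigma=(S^2\ot\sigma)\Delta,\qquad \Delta\sigma'=(\sigma'\ot S^{-2})\Delta,\qquad \sigma|_{\cC}=S^2|_{\cC}.
\end{equation}
Following \cite{K}, we call $\varphi$ {\em quasi-invariant\/} if $\sigma(\cB)=\cB$ and $\nu\circ\sigma|_{\cB}=\nu$.

\subsection{The base algebras}

An involution is {\em proper\/} if $x^*x=0$ only for $x=0$. The next lemma is essentially in \cite{VDsep}.

\begin{lem}\label{blocks}
\begin{enumerate}
\item If the involution of $\cB$ is proper, then $\cB$ is an algebraic direct sum $\bigoplus_\alpha\cB_\alpha$ of full matrix $C^*$-algebras. The same holds for $\cC$.
\item If both involutions are proper, there are matrix units $(e_{kl})_{k,l\in K_\alpha}$ of $\cB_\alpha$ and $(f_{kl})_{k,l\in K_\alpha}$ of $\cC_\alpha=S(\cB_\alpha)$, and numbers $\lambda_k>0$ with $\sum_{k\in K_\alpha}\lambda_k=1$, such that
$$
E=\sum_\alpha\sum_{k,l\in K_\alpha}(\lambda_k\lambda_l)^{\frac12}\,e_{kl}\ot f_{kl}.
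$$
\end{enumerate}
\end{lem}

\begin{proof}
(1). For $x\in\cB$, the space $x\cB$ lies in the left leg of the finite tensor $(x\ot1)E$, so it is finite-dimensional. So is $\cB x$. Hence $\cB$ is a union of finite-dimensional ${}^*$-ideals, and a finite-dimensional ${}^*$-algebra with a proper involution is a $C^*$-algebra.

(2). Let $z_\alpha$ be the unit of $\cB_\alpha\cong M_n$. By \eqref{sep}, $E_\alpha=E(z_\alpha\ot1)$ is a projection in $\cB_\alpha\ot\cC_\alpha\cong M_{n^2}$. The right ideal that it generates is $E_\alpha(\cB_\alpha\ot1)$, of dimension at most $n^2$. So $E_\alpha$ has rank one. Take the Schmidt decomposition of a unit vector in its range. No coefficient vanishes, since the left leg of $E_\alpha$ is $\cB_\alpha$.
\end{proof}

In the situation of (2), write $e_k=e_{kk}$, $f_k=f_{kk}$, $d=\sum\lambda_k^{-1}e_k\in M(\cB)$ and $d'=\sum\lambda_k^{-1}f_k\in M(\cC)$. Direct computation gives
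\begin{gather}
\nu=\Tr(d\,\cdot\,),\quad \mu=\Tr(d'\,\cdot\,),\quad S^2|_{\cB}=\Ad d^{-1},\quad S^2|_{\cC}=\Ad d',\label{densities}\\
S(e_{kl})=(\lambda_k/\lambda_l)^{\frac12}f_{lk},\label{Sunits}\\
(1\ot f_k)E(1\ot f_k)=(e_k\ot f_k)E(e_k\ot1)=\lambda_k\,e_k\ot f_k.\label{corner}
\end{gather}
Note that each $a\in\cA$ is annihilated by all but finitely many blocks, on either side. In particular, $\cB a\cB$ and $a\cC$ are finite-dimensional.

\section{Construction of a faithful integral}\label{sec2}

We first show that faithfulness can be tested on $\cB$. For $\cB=\mathbb C$, this is Van Daele's observation \cite{VD} that integrals are faithful.

\begin{lem}\label{faithful}
Let $\varphi$ be a positive left integral such that $\varphi(\cA x)\ne\{0\}$ for every non-zero $x\in\cB$. Then $\varphi$ is faithful.
\end{lem}

\begin{proof}
By the Schwarz inequality, $N=\{a:\varphi(a^*a)=0\}$ equals $\{a:\varphi(\cA a)=0\}$. It is a left ideal, contained in $\ker\varphi$ because $\cA$ has local units.

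Let $a\in N$. For all $b$, we have $\Delta(b)(1\ot a)\in\cA\odot N$, so \eqref{SL} gives $(\id\ot\varphi)((1\ot b)\Delta(a))=0$. Hence $(c\ot1)\Delta(a)$ and $\Delta(a)(c\ot1)$ lie in $\cA\odot N$ for all $c\in\cA$. It follows that
$$
c\,\varepsilon_s(a)=\sum S\bigl(a_{(1)}S^{-1}(c)\bigr)a_{(2)}\in N.
$$
By the hypothesis, $\varepsilon_s(a)=0$. Thus $\varepsilon_s$ vanishes on $N$, and $ca=\sum ca_{(1)}\varepsilon_s(a_{(2)})=0$ for all $c$. So $a=0$.
\end{proof}

\begin{defn}
A faithful positive left integral is {\em normalized\/} if $\sigma|_{\cB}=S^{-2}|_{\cB}$.
\end{defn}

\begin{prop}\label{normalized}
Assume (P). Then the involutions of $\cA$, $\cB$, $\cC$ are proper, and there exists a normalized left integral. It is quasi-invariant.
\end{prop}

\begin{proof}
Let $x\in\cB$ satisfy $x^*x=0$. For every positive left integral $\varphi$, the Schwarz inequality gives $\varphi(axc)=0$ for $a,c\in\cA$. Taking for $c$ a local unit of $ax$, we get $\varphi(\cA x)=0$, so $x=0$ by (P). Thus Lemma~\ref{blocks}\,(1) applies to $\cB$.

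Choose any matrix units $e_{kl}$ for $\cB$ and any numbers $c_k>0$. For each $\alpha$, fix $k_\alpha\in K_\alpha$ and a positive left integral $\varphi_\alpha$ that does not vanish on $\cA e_{k_\alpha}$. Put
\begin{equation}\label{average}
\varphi(a)=\sum_\alpha\sum_{k\in K_\alpha}c_k\,\varphi_\alpha(e_{k_\alpha k}\,a\,e_{kk_\alpha}).
\end{equation}
This sum is finite for each $a$. Since $(1\ot z_\alpha)\Delta(a)=\Delta(z_\alpha a)=0$ for almost all $\alpha$, the corresponding sum for $(\id\ot\varphi)(\Delta a)$ is finite as well. So $\varphi$ is positive and left invariant.

Suppose that $\varphi(\cA x)=0$ for a non-zero $x\in\cB$. Choose $\alpha$ and $k\in K_\alpha$ with $xe_{kk_\alpha}\ne0$. All terms of \eqref{average} are positive functionals, so $\varphi_\alpha(b^*b)=0$ for $b\in\cA xe_{kk_\alpha}$. But $\cB xe_{kk_\alpha}$ is the minimal left ideal $\cB e_{k_\alpha}$, so that $\cA xe_{kk_\alpha}=\cA e_{k_\alpha}$. This contradicts the choice of $\varphi_\alpha$. By Lemma~\ref{faithful}, $\varphi$ is faithful. In particular, the involutions of $\cA$ and $M(\cA)$ are proper.

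For $k,l\in K_\alpha$, we have
$$
c_k^{-1}\varphi(e_{kl}a)=\varphi_\alpha(e_{k_\alpha l}\,a\,e_{kk_\alpha})=c_l^{-1}\varphi(ae_{kl}),
$$
so $\sigma(e_{kl})=(c_k/c_l)e_{kl}$. Now repeat the construction, with the matrix units of Lemma~\ref{blocks}\,(2) and $c_k=\lambda_k^{-1}$. Then $\sigma|_{\cB}=\Ad d=S^{-2}|_{\cB}$, which preserves $\nu$.
\end{proof}

\section{The modular data at the ${}^*$-algebra level}\label{sec3}

In this section, we assume (P). We fix a normalized left integral $\varphi$, and put $\psi=\varphi S$ and $\langle a,b\rangle=\varphi(b^*a)$.

A linear map on $\cA$ is {\em locally finite\/} if every element lies in a finite-dimensional invariant subspace. This property passes to inverses and to products of commuting maps, and a map has it as soon as its square does. A locally finite symmetric map is diagonalizable, with real eigenvalues.

\subsection{The automorphisms $\kappa$ and $\rho$}

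Put $\kappa=S^{-2}\sigma$ and $\rho=S^2\sigma'$. By \eqref{Dsigma},
\begin{equation}\label{kapparho}
\Delta\kappa=(\id\ot\kappa)\Delta,\qquad\Delta\rho=(\rho\ot\id)\Delta,\qquad S\kappa S^{-1}=\rho^{-1}.
\end{equation}
Both $\sigma$ and $\sigma'$ agree with $S^{-2}$ on $\cB$ and with $S^2$ on $\cC$. So $\kappa$ and $\rho$ fix all $e_k$ and $f_k$, and $\nu\kappa=\nu$ on $\cB$. The first assertion below is also in \cite[Proposition~5.10]{K}.

\begin{lem}\label{commute}
The automorphisms $\sigma$, $\sigma'$, $S^2$ commute, and $(\kappa\ot\rho^{-1})\Delta=\Delta$.
\end{lem}

\begin{proof}
We have $\psi\kappa=\nu T'\kappa=\nu\kappa T'=\psi$, so $\kappa$ commutes with $\sigma'$. As $\Delta$ is injective, \eqref{kapparho} shows that $\kappa$ commutes with $\rho$, hence with $S^2$. So $\sigma=S^2\kappa$ commutes with $S^2$. Then $\sigma'=S^{-1}\sigma^{-1}S$ commutes with $S^2$, and therefore with $\sigma$.

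By \eqref{SR}, \eqref{kapparho} and $\psi\kappa=\psi$,
\begin{align*}
\rho^{-1}\bigl((\psi\ot\id)(\Delta(a)(b\ot1))\bigr)
&=S\kappa\bigl((\psi\ot\id)((a\ot1)\Delta(b))\bigr)\\
&=S\bigl((\psi\ot\id)((a\ot1)\Delta(\kappa(b)))\bigr)\\
&=(\psi\ot\id)\bigl(\Delta(a)(\kappa(b)\ot1)\bigr)\\
&=(\psi\ot\id)\bigl((\kappa^{-1}\ot\id)(\Delta a)(b\ot1)\bigr).
\end{align*}
Since $\psi$ is faithful, $(\id\ot\rho^{-1})\Delta=(\kappa^{-1}\ot\id)\Delta$.
\end{proof}

\begin{prop}\label{kappafinite}
The maps $\kappa$ and $\rho$ are locally finite.
\end{prop}

\begin{proof}
As $\varphi$ is self-adjoint, $\sigma(b^*)=\sigma^{-1}(b)^*$. Together with $S(b^*)=S^{-1}(b)^*$ and Lemma~\ref{commute}, this gives $\rho(b^*)=\rho^{-1}(b)^*$. Hence, for $b\ne0$,
$$
b^*\rho^{-2n}(b)=\rho^{-n}\bigl(\rho^{-n}(b)^*\rho^{-n}(b)\bigr)\ne0.
$$

Let $a\in e_k\cA$; such elements span $\cA$. Choose a non-zero $b\in f_k\cA$, and write $E(a\ot b)=\sum_j\Delta(p_j)(1\ot q_j)$. Apply $(\kappa\ot\rho^{-1})^{2n}$, and multiply by $1\ot b^*$ on the left. By Lemma~\ref{commute} and \eqref{corner},
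$$
\lambda_k\,\kappa^{2n}(a)\ot b^*\rho^{-2n}(b)=\sum_j(1\ot b^*)\Delta(p_j)\bigl(1\ot\rho^{-2n}(q_j)\bigr).
$$
So all the $\kappa^{2n}(a)$ lie in the span of the left legs of the finite tensors $(1\ot b^*)\Delta(p_j)$. Thus $\kappa$ is locally finite, and so is $\rho=S\kappa^{-1}S^{-1}$.
\end{proof}

\subsection{The modular element}

Define $Q:\cA\to\cB$ by $\nu(Q(a)x)=\varphi(ax)$ for $x\in\cB$. This is a right $\cB$-module map. Because $\sigma|_{\cB}=\Ad d$ is the modular automorphism of $\nu$, it is also a left $\cB$-module map. It follows that $Q(a^*)=Q(a)^*$. The range of $Q$ is an ideal, which contains every block since $\varphi$ is faithful. So $Q$ is onto. The formulas below may be compared with those in the Appendix of \cite{K}.

\begin{prop}\label{delta}
The element $\delta$ commutes with $\cB$ and $\cC$, and
$$
\delta^*=\delta,\qquad S(\delta)=\delta^{-1},\qquad \Delta(\delta)=E(\delta\ot\delta).
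$$
Left and right multiplication by $\delta$ are locally finite.
\end{prop}

\begin{proof}
The first claim holds because $\sigma$ and $\sigma'=\Ad\delta\circ\sigma$ agree on $\cB$ and on $\cC$. For $x\in\cB$ we have $\nu(T'(a)x)=\psi(ax)=\varphi(a\delta x)$, so $T'(a)=Q(a\delta)$. By \eqref{SL},
\begin{align*}
\varphi\bigl(b\,(\varphi\ot\id)(\Delta a)\bigr)&=\psi\bigl((\id\ot\varphi)(\Delta(b)(1\ot a))\bigr)=\varphi\bigl(T'(b)a\bigr)\\
&=\nu\bigl(T'(b)Q(a)\bigr)=\psi\bigl(bQ(a)\bigr)=\varphi\bigl(bQ(a)\delta\bigr).
\end{align*}
Hence $(\varphi\ot\id)(\Delta a)=Q(a)\delta$. Taking adjoints, $\delta^*Q(a^*)=Q(a^*)\delta=\delta Q(a^*)$. As $Q$ is onto, $\delta^*=\delta$.

It follows that $\varphi(S^{-1}(a))=\overline{\psi(a^*)}=\varphi(\delta a)$. Therefore
$$
\varphi(a)=\varphi\bigl(S^{-1}(a)\delta\bigr)=\varphi S^{-1}\bigl(S(\delta)a\bigr)=\varphi\bigl(\delta S(\delta)a\bigr),
$$
and $S(\delta)=\delta^{-1}$. Next,
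$$
(\varphi\ot\id)\bigl(\Delta(a)(\delta\ot\delta)\bigr)=T'(a)\delta=Q(a\delta)\delta=(\varphi\ot\id)\bigl(\Delta(a)\Delta(\delta)\bigr).
$$
The elements $(1\ot b)\Delta(a)$ span $(\cA\odot\cA)E$ and $\varphi$ is faithful, so $\Delta(\delta)=E(\delta\ot\delta)$.

Finally, let $c\in\cA e_k$. Choose a non-zero $u\in f_k\cA$, and put $b=\sigma^{-1}(u)u^*\in\cA f_k$. Then $\varphi(b\delta^{2n})=\varphi(u^*\delta^{2n}u)>0$. Write $(c\ot b)E=\sum_j(p_j\ot1)\Delta(q_j)$. Multiply by $\Delta(\delta^{2n})(e_k\ot1)$ on the right, and apply $\id\ot\varphi$. Since $\delta\ot\delta$ commutes with $E$, we get from \eqref{corner} that
$$
\lambda_k\,\varphi(b\delta^{2n})\,c\delta^{2n}=\sum_jp_jT(q_j\delta^{2n})e_k\in\sum_jp_j\,\cC\,e_k.
$$
The last space is finite-dimensional and independent of $n$. So right multiplication by $\delta$ is locally finite. Taking adjoints, so is left multiplication.
\end{proof}

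\subsection{Diagonalization}

\begin{thm}\label{diagonal}
We have $\varphi S^2=\varphi$ and $\sigma(\delta)=\delta$. The algebra $\cA$ is spanned by common eigenvectors of $S^2$, $\sigma$, and left and right multiplication by $\delta$. All the eigenvalues are strictly positive.
\end{thm}

\begin{proof}
The map $\Ad\delta=\sigma'\sigma^{-1}$ is locally finite and commutes with $\kappa$ and $\rho$. So $S^4=\rho\kappa^{-1}(\Ad\delta)^{-1}$ is locally finite, and hence so are $S^2$ and $\sigma=S^2\kappa$. Since $\langle\sigma(a),b\rangle=\varphi(ab^*)$, the map $\sigma$ is diagonalizable with positive eigenvalues. Left multiplication by $\delta$ is symmetric, so it is diagonalizable with real eigenvalues. By taking adjoints, right multiplication is diagonalizable with the same eigenvalues.

From $S(\delta)=\delta^{-1}$, we get
$$
\varphi(S^2(a))=\varphi(S(a)\delta)=\varphi(\delta^{-1}a\delta)=\varphi(ay),\qquad y=\delta\sigma(\delta^{-1}).
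$$
As $\varphi S^2$ is a left integral, $y\in M(\cB)$. Also, $y$ commutes with $\cB$, so $y=\sum y_\alpha z_\alpha$ with scalars $y_\alpha$. Choose a non-zero $a\in\cA z_\alpha$ with $a\delta=ta$, $t\in\mathbb R$. Then $\delta^{-1}a^*a\delta=a^*a$, so that $y_\alpha\varphi(a^*a)=\varphi(a^*a)$. Thus $y=1$, which proves the first assertion.

It follows that $S^2$ is symmetric, hence diagonalizable with real eigenvalues. The four maps commute, so they can be diagonalized simultaneously. Let $a\ne0$ satisfy $S^2(a)=ra$ and $a\delta=ta$. Then
$$
t\,\varphi(a^*a)=\psi(a^*a)=\varphi\bigl(S(a)S^{-1}(a)^*\bigr)=r\,\varphi\bigl(S^{-1}(a)S^{-1}(a)^*\bigr),
$$
so $r$ and $t$ have the same sign. Apply this conclusion to $a^*a$, whose two eigenvalues are $1$ and $t$. We get $t>0$, and so $r>0$.
\end{proof}

If $a\delta=ta$ and $\delta b=sb$ with $s\ne t$, then $ab=0$. So we can take square roots of the eigenvalues to define an invertible self-adjoint multiplier $\delta^{\frac12}$, fixed by $\sigma$. We have
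\begin{equation}\label{psi}
\psi(a)=\varphi(\delta^{\frac12}a\delta^{\frac12}).
\end{equation}
In particular, {\em $\psi$ is a faithful positive right integral.}

\subsection{Other integrals, and the meaning of quasi-invariance}

\begin{prop}\label{classify}
\begin{enumerate}
\item The faithful positive left integrals are exactly the functionals $\varphi_g=\Tr(gQ(\,\cdot\,))$, where $g\in M(\cB)$ is positive definite in each block. We have $\varphi_g=\varphi(h^*\,\cdot\,h)$ with $h=g^{\frac12}d^{-\frac12}$.
\item The modular automorphism of $\varphi_g$ is diagonalizable with positive eigenvalues, and it restricts to $\Ad g$ on $\cB$.
\item The following are equivalent: {\rm(a)} $\varphi_g$ is quasi-invariant; {\rm(b)} $gd=dg$; {\rm(c)} $\varphi_gS^2=\varphi_g$; {\rm(d)} $\varphi_gS$ is positive.
\end{enumerate}
\end{prop}

\begin{proof}
(1). Any left integral is of the form $\varphi(\,\cdot\,y)=\Tr(gQ(\,\cdot\,))$, with $y\in M(\cB)$ and $g=yd$. Take a non-zero $a\in\cA e_k$. Then $Q(a^*a)=se_k$ with $s>0$, and the value of the integral at $(ax)^*(ax)$ is $s\Tr(e_kxgx^*)$, for $x\in\cB$. If the integral is faithful and positive, this is positive whenever $e_kx\ne0$. So $g$ is positive definite. Conversely, for such a $g$ we have $hdh^*=g$. Hence $\varphi_g=\varphi(h^*\,\cdot\,h)$, which is faithful and positive.

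(2). The modular automorphism is $\Ad y\circ\sigma$, with $y=gd^{-1}$. On $\cB$, this is $\Ad g$. If $V$ is finite-dimensional and $\sigma$-invariant, then $\cB V\cB$ is finite-dimensional and invariant under $\Ad y\circ\sigma$. So this map is locally finite. Like $\sigma$, it is positive definite for the inner product of its integral.

(3). The equivalence of (a) and (b) follows from (2) and \eqref{densities}. Since $\varphi_gS^2=\varphi(\,\cdot\,S^{-2}(y))=\varphi(\,\cdot\,dyd^{-1})$, (b) is equivalent to (c). If (d) holds, then $\varphi_gS$ is self-adjoint, which means $\varphi_gS=\varphi_gS^{-1}$. This is (c). If (c) holds, then $S^2$ is symmetric for the inner product of $\varphi_g$, and its eigenvalues are positive. With $b=S^{-1}(a)^*$, we get $\varphi_gS(a^*a)=\varphi_g(S^{-2}(b)^*b)\ge0$.
\end{proof}

\begin{rem}
Integrals that are not quasi-invariant exist exactly when $d$ is non-scalar in some block. For a quasi-invariant $\varphi_g$, the modular element is $\delta S(y)y^{-1}$, a product of commuting positive multipliers. This provides the purely algebraic proof of self-adjointness asked for after Proposition~5.15 of \cite{K}.
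\end{rem}

\section{The $C^*$-bialgebra and the invariant weights}\label{sec4}

\subsection{Completions}

Our KMS weights are faithful, and we use the standard notation $\fN_\varphi$, $\fM_\varphi$. Let $\mathcal G_\varphi$ be the directed set of functionals $s\omega$, where $0<s<1$ and $\omega\in A^*_+$ is dominated by $\varphi$. A positive $X\in M(A\ot A)$ belongs to $\overline{\fM}_{\id\ot\varphi}$ if the net $(\id\ot\omega)(X)$, $\omega\in\mathcal G_\varphi$, converges strictly. The limit is then $(\id\ot\varphi)(X)$. See \cite{KuVa}.

\begin{defn}[{\cite[Definition~4.8]{KVD1}}]\label{lcqg}
A {\em locally compact quantum groupoid of separable type\/} is a tuple $(A,\Delta,E,B,\nu,\varphi,\psi)$ satisfying the following conditions.
\begin{itemize}
\item[(Q1)] $A$ is a $C^*$-algebra, and $\Delta:A\to M(A\ot A)$ is a full, coassociative ${}^*$-homomorphism with $\Delta(a)(1\ot b),(b\ot1)\Delta(a)\in A\ot A$.
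\item[(Q2)] $E$ is a projection, and $\Delta(A)(A\ot A)$ is dense in $E(A\ot A)$. The projections $E\ot1$ and $1\ot E$ commute, with product $(\id\ot\Delta)(E)=(\Delta\ot\id)(E)$.
\item[(Q3)] $B\subseteq M(A)$ is a non-degenerate $C^*$-subalgebra with a KMS weight $\nu$. There is a ${}^*$-anti-isomorphism $R_{BC}$ of $B$ onto some $C\subseteq M(A)$, such that $E\in M(B\ot C)$, $(\nu\ot\id)(E)=1$, and $(\nu\ot\id)(E(x\ot1))=R_{BC}(\sigma^\nu_{i/2}(x))$ for $x\in\cD(\sigma^\nu_{i/2})$.
\item[(Q4)] $\varphi$ is a left invariant KMS weight: for $a\in\fM_\varphi$, we have $\Delta a\in\overline{\fM}_{\id\ot\varphi}$ and $(\id\ot\varphi)(\Delta a)\in M(C)$. Likewise, $\psi$ is a right invariant KMS weight, with $M(B)$ in place of $M(C)$.
\item[(Q5)] The modular group of $\varphi$ leaves $B$ and $\nu$ invariant.
\end{itemize}
\end{defn}

\begin{defn}
Such a tuple is a {\em completion\/} of $(\cA,\Delta)$ if $\cA$ is a dense ${}^*$-subalgebra of $A$, and the two meanings of $\Delta(a)(b\ot c)$ agree for all $a,b,c\in\cA$.
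\end{defn}

We will use twice the following standard device. Let $(\gamma_t)$ be a norm-continuous one-parameter group on a $C^*$-algebra, and $(u_j)$ a bounded approximate unit. Then the elements
\begin{equation}\label{smear}
v_j=\pi^{-\frac12}\int e^{-t^2}\gamma_t(u_j)\,dt
\end{equation}
are entire, and for each $z\in\mathbb C$ the net $(\gamma_z(v_j))$ is bounded and tends strictly to $1$.

\subsection{The $C^*$-bialgebra}

For the rest of this section, assume (P), and let $\varphi$ be {\em any\/} faithful positive left integral. Let $\Lambda:\cA\to\cH$ be its GNS map. Parts (1) and (2) below are due to Kahng \cite[Section~3]{K}. We include a short proof.

\begin{prop}\label{bialgebra}
\begin{enumerate}
\item There is a partial isometry $W$ on $\cH\ot\cH$ with $W^*W=E$ and
$W^*(\Lambda(a)\ot\Lambda(b))=(\Lambda\ot\Lambda)(\Delta(b)(a\ot1))$.
\item $\cA$ acts boundedly on $\cH$ by left multiplication. Its norm closure $A$ is the closure of $\{(\id\ot\omega)(W):\omega\in\cB(\cH)_*\}$. With $\Delta(x)=W^*(1\ot x)W$ and $B$, $C$ the closures of $\cB$, $\cC$, conditions {\rm(Q1)--(Q3)} hold.
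\item The norm on $\cA$ does not depend on $\varphi$. It is also the norm defined by the right integral $\psi$ of \eqref{psi}.
\end{enumerate}
\end{prop}

\begin{proof}
(1). On $\cA\odot\cA$, define
$$
w(a\ot b)=\Delta(b)(a\ot1),\qquad v(a\ot b)=\sum S^{-1}(b_{(1)})a\ot b_{(2)}.
$$
By \eqref{SL}, $\langle v\xi,\eta\rangle=\langle\xi,w\eta\rangle$. By \eqref{sweedler}, $wv$ is left multiplication by $E$. This is a symmetric idempotent, so it extends to a projection. Hence $v$ extends to a partial isometry $W$ with $W^*W=E$, and $W^*$ extends $w$.

(2). The operator $(\id\ot\omega_{\Lambda(p),\Lambda(q)})(W)$ acts on $\Lambda(\cA)$ as left multiplication by $(\id\ot\varphi)(\Delta(q^*)(1\ot p))$. These elements span $\cA$, which gives the first two claims. For $a\in\cA$, we have $W^*(1\ot a)=\Delta(a)W^*$ on $\cA\odot\cA$, and so $W^*(1\ot a)W=\Delta(a)$. Conditions (Q1) and (Q2) now follow from their algebraic versions by continuity.

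The algebras $B$ and $C$ are the $c_0$-sums of the blocks. The weight $\nu=\Tr(d\,\cdot\,)$ is KMS, with $\sigma^\nu_t=\Ad d^{it}$. Put $R_{BC}(e_{kl})=f_{lk}$. By \eqref{Sunits}, $S=R_{BC}\sigma^\nu_{i/2}$ on $\cB$. So \eqref{sep}, read block by block, gives $E(x\ot1)=E(1\ot R_{BC}\sigma^\nu_{i/2}(x))$ for $x\in\cD(\sigma^\nu_{i/2})$. With $(\nu\ot\id)(E)=1$, this proves (Q3).

(3). By Proposition~\ref{classify}\,(1) and \eqref{psi}, each of these integrals is obtained from a normalized one by $a\mapsto m^*am$, for an invertible $m\in M(\cA)$. The map $a\mapsto am$ is then a unitary equivalence of the GNS representations.
\end{proof}

\subsection{The invariant weights}

\begin{prop}\label{weight}
The integral $\varphi$ extends to a left invariant KMS weight on $A$. This weight satisfies {\rm(Q5)} if and only if $\varphi$ is quasi-invariant.
\end{prop}

\begin{proof}
We have $\langle\Lambda(a^*),\Lambda(b)\rangle=\langle\Lambda(\sigma(b^*)),\Lambda(a)\rangle$. So $\Lambda(\cA)$ is a left Hilbert algebra, whose modular operator satisfies $\nabla\Lambda(a)=\Lambda(\sigma(a))$. Let $J$ be the modular conjugation. The associated n.s.f.~weight on $A''$ extends $\varphi$, and its GNS map extends $\Lambda$; see \cite{Tk}. If $\sigma(a)=ra$, then the modular group satisfies $\sigma_t(a)=r^{it}a$. By Proposition~\ref{classify}\,(2), such elements span $\cA$. So $(\sigma_t)$ leaves $A$ invariant and is norm-continuous on it. Thus the restriction of the weight to $A$ is a KMS weight, again denoted by $\varphi$.

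We claim that every $x\in\fN_\varphi$ can be approximated by elements $a\in\cA$, so that both $\|a-x\|$ and $\|\Lambda(a)-\Lambda(x)\|$ are small. Use \eqref{smear} with $\gamma=\sigma$ and $u_j\in\cA$. Then $v_j\in\cA$, because $(\sigma_t)$ is diagonal on $\cA$. We have $xv_j\to x$, and
$$
x\Lambda(v_j)=\Lambda(xv_j)=J\sigma_{i/2}(v_j)^*J\Lambda(x)\longrightarrow\Lambda(x).
$$
Now take $a=a'v_j$, with $a'\in\cA$ close to $x$. This proves the claim.

For $x\in\fN_\varphi$, define $\Gamma(x):\cH\to\cH\ot\cH$ by $\Gamma(x)\xi=W^*(\xi\ot\Lambda(x))$. Then $\|\Gamma(x)\|\le\|\Lambda(x)\|$. If $a,c\in\cA$ and $\Delta(a)(c\ot1)=\sum p_j\ot q_j$, then
\begin{equation}\label{Gamma}
\Gamma(a)c\,\xi=\sum p_j\xi\ot\Lambda(q_j).
\end{equation}
Hence $\Gamma(a)^*\Gamma(a)=T(a^*a)\in\cC$. By the claim, $\Gamma(x)^*\Gamma(x)\in C$ for all $x\in\fN_\varphi$.

For $\omega\in\mathcal G_\varphi$, let $0\le t_\omega\le1$ be the operator with $\omega(y^*x)=\langle t_\omega\Lambda(x),\Lambda(y)\rangle$. Then $t_\omega\to1$ strongly. For $x\in\fN_\varphi$, we have
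$$
(\id\ot\omega)\bigl(\Delta(x^*x)\bigr)=\Gamma(x)^*(1\ot t_\omega)\Gamma(x).
$$
Indeed, this follows from \eqref{Gamma} when $x\in\cA$, and from the claim in general. In the same way, $\|(1\ot(1-t_\omega))\Gamma(x)c\|\to0$ for $c\in A$: this is clear from \eqref{Gamma} when $x,c\in\cA$, and it extends by approximation, uniformly in $\omega$. So $(\id\ot\omega)(\Delta(x^*x))$ converges strictly to $\Gamma(x)^*\Gamma(x)\in C$. This is the left invariance.

Finally, write the integral as $\varphi_g$. By Proposition~\ref{classify}\,(2), $\sigma_t|_B=\Ad g^{it}$. These maps preserve $\nu$ exactly when $g$ commutes with $d$.
\end{proof}

\section{Integrability in a completion}\label{sec5}

We now turn to the converse. In this section, $(A,\Delta,E,B,\nu,\varphi,\psi)$ is a completion of $(\cA,\Delta)$, and $(\sigma_t)$ and $\Lambda$ are the modular group and the GNS map of the weight $\varphi$. No integral on $\cA$ is assumed. The plan is that of \cite[Section~2]{DCVD}.

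\subsection{Preliminaries}

The involution of $M(\cA)$ is proper, so Lemma~\ref{blocks} applies. For a projection $p\in M(\cA)$, we have $(pa)^*(pa)\le a^*a$. So projections and partial isometries of $M(\cA)$ extend to $M(A)$, and $\cB,\cC\subseteq M(A)$. Likewise, the algebraic $E$ extends to a projection in $M(A\ot A)$, which by (Q2) is the $E$ of the completion. The algebras $B$ and $C$ are the closed legs of $E$ \cite[Proposition~2.8]{KVD1}, so they are the closures of $\cB$ and $\cC$. The weights $\nu$ and $\mu=\nu R_{BC}^{-1}$ satisfy $(\nu\ot\id)(E)=1=(\id\ot\mu)(E)$, so they are given by \eqref{densities}.

We need the following results of Kahng and Van Daele. First, $T(x)=(\id\ot\varphi)(\Delta x)$ satisfies $\mu(T(x))=\varphi(x)$ for $x\in\fM_\varphi$ \cite[Proposition~4.9]{KVD1}. Next, there are a norm-continuous one-parameter group $(\tau_t)$ on $A$ and an involutive ${}^*$-anti-automorphism $R$ commuting with it, such that
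\begin{equation}\label{KVDrel}
\Delta\sigma_t=(\tau_t\ot\sigma_t)\Delta,\quad\Delta\tau_t=(\tau_t\ot\tau_t)\Delta,\quad\Delta R=\varsigma(R\ot R)\Delta
\end{equation}
\cite[Propositions~5.1, 5.2, 5.4]{KVD2}. Finally, the elements
$$
\zeta(x,y)=(\id\ot\varphi)\bigl(\Delta(x^*)(1\ot y)\bigr),\qquad x,y\in\fN_\varphi,
$$
span a dense subspace of $A$. They lie in the domain of the closed map $\widetilde S=R\tau_{-i/2}$, and
\begin{equation}\label{Stilde}
\widetilde S\bigl(\zeta(x,y)\bigr)=\zeta(y,x)^*
\end{equation}
\cite[Lemma~2.1 and Section~4]{KVD2}.

Here are some immediate consequences. Since $\tau_t(\zeta(x,y))=\zeta(\sigma_t(x),\sigma_t(y))$, the span of the $\zeta(x,y)$ is dense and $\tau$-invariant, hence a core for $\widetilde S$. Since $d'\ge1$, we have $\|T(x^*x)\|\le\varphi(x^*x)$, and so $\|\zeta(x,y)\|\le\|\Lambda(x)\|\,\|\Lambda(y)\|$. By \eqref{KVDrel}, $(\tau_t\ot\tau_t)(E)=E$ and $(R\ot R)(E)=\varsigma E$. As $E$ determines $(B,\nu)$ and $(C,\mu)$, both pairs are invariant under $\tau_t$, and they are interchanged by $R$.

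\subsection{The groups $\kappa$ and $\kappa'$}

Let $\Omega$ be the set of $\omega\in A^*_+$ whose strict extension is dominated by $\mu$ on $C^+$. The smoothing argument in the next proof goes back to \cite{PT}.

\begin{lem}\label{strong}
For every $x\in A^+$, we have $\varphi(x)=\sup_{\omega\in\Omega}\varphi\bigl((\omega\ot\id)(\Delta x)\bigr)$.
\end{lem}

\begin{proof}
Call the supremum $\eta(x)$. Fix $k_\alpha\in K_\alpha$ and a state $\omega_\alpha$ of $f_{k_\alpha}Af_{k_\alpha}$. The functional $\sum_{k\in K_\alpha}\lambda_k^{-1}\omega_\alpha(f_{k_\alpha k}\,\cdot\,f_{kk_\alpha})$ agrees with $\mu$ on $\cC_\alpha$ and vanishes on the other blocks. Finite sums of these, over distinct $\alpha$, lie in $\Omega$. So for $x\in\fM_\varphi^+$,
$$
\eta(x)=\sup_{\omega\in\Omega}\omega(T(x))=\mu(T(x))=\varphi(x).
$$
It remains to show that $\varphi(y^*y)\le\eta(y^*y)$ for all $y\in A$.

The function $\eta$ is a supremum of bounded positive functionals. It is $\sigma$-invariant, by \eqref{KVDrel} and the $\tau$-invariance of $\Omega$. Put $y_n=\int g_n(t)\sigma_t(y)\,dt$, where the $g_n$ are Gaussian probability densities concentrating at $0$. Then $y_n^*y_n\le\int g_n(t)\sigma_t(y^*y)\,dt$, so $\eta(y_n^*y_n)\le\eta(y^*y)$. Let $u\in\fN_\varphi$ with $\|u\|\le1$. As $y_n$ is entire, $uy_n\in\fN_\varphi$, and therefore
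$$
\varphi(y_n^*u^*uy_n)=\eta(y_n^*u^*uy_n)\le\eta(y^*y).
$$
Let $u$ run through an approximate unit, let $n\to\infty$, and use the lower semi-continuity of $\varphi$.
\end{proof}

In particular, $\Delta$ is injective. Put $\kappa_t=\tau_{-t}\sigma_t$ and $\kappa'_t=R\kappa_tR$. For the first half of the next lemma, compare the treatment of quasi-invariance in \cite[Section~5]{KVD2}.

\begin{lem}\label{kappat}
The families $(\kappa_t)$ and $(\kappa'_t)$ are one-parameter groups commuting with $\tau$, and $(\kappa_t\ot\kappa'_t)\Delta=\Delta$.
\end{lem}

\begin{proof}
By \eqref{KVDrel}, $\Delta\kappa_t=(\id\ot\kappa_t)\Delta$ and $\Delta\kappa'_t=(\kappa'_t\ot\id)\Delta$. So $\kappa'_t$ commutes with $\kappa_s$. By (Q5), $\kappa_t$ preserves $(B,\nu)$. Hence $\kappa'_t$ preserves $(C,\mu)$, and therefore $\Omega$. Lemma~\ref{strong} now gives $\varphi\kappa'_t=\varphi$, so $\kappa'_t$ commutes with $\sigma_s$, and thus with $\tau_s$. Conjugating by $R$, we see that $\kappa_t$ commutes with $\tau_s$. So $\sigma$ and $\tau$ commute, and the first assertion follows.

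We have $\kappa_t\widetilde S=\widetilde S\kappa'_t$ and $\kappa'_t(\zeta(x,y))=\zeta(\kappa'_t(x),y)$. By \eqref{Stilde}, it follows that $\kappa_t(\zeta(y,x))=\zeta(y,\kappa'_t(x))$. Apply $\bar\omega$, for $\omega\in A^*$, and use $\varphi\kappa'_t=\varphi$. For all $x,y\in\fN_\varphi$, we obtain
$$
\bigl\langle\Lambda(x),\Lambda\bigl((\omega\kappa_t\ot\id)(\Delta y)\bigr)\bigr\rangle
=\bigl\langle\Lambda(x),\Lambda\bigl((\omega\ot\kappa'_{-t})(\Delta y)\bigr)\bigr\rangle.
$$
As $\varphi$ is faithful, $(\kappa_t\ot\id)\Delta=(\id\ot\kappa'_{-t})\Delta$.
\end{proof}

\begin{lem}\label{eigen}
The algebra $\cA$ is spanned by elements $a$ such that $\kappa_t(a)=r^{it}a$ for some $r>0$ and all $t$.
\end{lem}

\begin{proof}
The automorphisms $\kappa_t$ permute the blocks of $B$, so by continuity $\kappa_t(\cB_\alpha)=\cB_\alpha$. Let $a\in z_\alpha\cA$. Choose $k\in K_\alpha$, $b\in f_k\cA$ and $\omega\in A^*$ with $\omega(b^*b)\ne0$. The element
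$$
x_t=(\id\ot\omega)\bigl((1\ot b^*)E(1\ot\kappa'_t(b))\bigr)\in\cB_\alpha
$$
depends continuously on $t$, and $x_0\ne0$ by \eqref{corner}.

For $a'$ in a basis of $\cB_\alpha a$, write $E(a'\ot b)=\sum_j\Delta(p_j)(1\ot q_j)$. Apply $\kappa_t\ot\kappa'_t$, multiply by $1\ot b^*$ on the left, and apply $\id\ot\omega$. As in Proposition~\ref{kappafinite}, all the $x_t\kappa_t(a')$ lie in one finite-dimensional space $V\subseteq\cA$. Thus $x_t\cB_\alpha\kappa_t(a)\subseteq V$. For small $t$, we have $\cB_\alpha x_t\cB_\alpha=\cB_\alpha$, and so $\kappa_t(a)\in\cB_\alpha V$.

The spaces $\operatorname{span}\{\kappa_t(a):|t|<\epsilon\}$ are therefore equal to one finite-dimensional space $U\subseteq\cA$, for all small $\epsilon$. This space is invariant under $\kappa_t$ for small $t$, hence for all $t$. A continuous one-parameter group of isometries of $U$ is diagonalizable.
\end{proof}

\subsection{The antipode and integrability}

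\begin{lem}\label{antipode}
We have $\cA\subseteq\cD(\widetilde S)$, and $\widetilde S$ extends $S$.
\end{lem}

\begin{proof}
Let $b,c\in\cA$, and write $\sum c_{(1)}\ot S(c_{(2)})b=\sum_j a_j\ot b_j$. The first identity in \eqref{sweedler} gives $\sum_j\Delta(a_j)(1\ot b_j)=E(c\ot b)$. Applying $\varsigma(S\ot S)$ to the second gives $\sum S(c_{(3)})\ot c_{(1)}S(c_{(2)})=(S(c)\ot1)E$. Hence
$$
\sum_j(1\ot a_j)\Delta(b_j)=(S(c)\ot1)\Delta(b).
$$
So for $x,y\in\fN_\varphi$, the element $\zeta(x,by)c=\sum_j\zeta(a_j^*x,b_jy)$ lies in $\cD(\widetilde S)$. By \eqref{Stilde}, its image is
$$
\sum_j(\id\ot\varphi)\bigl((1\ot x^*a_j)\Delta(b_jy)\bigr)=S(c)\,\widetilde S\bigl(\zeta(x,by)\bigr).
$$
Let $b$ run through an approximate unit, and use the norm estimate for $\zeta$ and the core property. We get $vc\in\cD(\widetilde S)$ and $\widetilde S(vc)=S(c)\widetilde S(v)$, for all $v\in\cD(\widetilde S)$. Now take $v=v_j$ as in \eqref{smear}, with $\gamma=\tau$. Since $\widetilde S$ is closed, the result follows.
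\end{proof}

\begin{prop}\label{converse}
We have $\cA\subseteq\fM_\varphi$, and $\varphi|_{\cA}$ is a faithful positive left integral. The norm of $A$ restricts to the norm on $\cA$ defined in Proposition~\ref{bialgebra}.
\end{prop}

\begin{proof}
By Lemma~\ref{antipode} and $\cA^*=\cA$, we have $\cA\subseteq\cD(\tau_{i/2})$. For $a$ as in Lemma~\ref{eigen}, $\sigma_t(a)=r^{it}\tau_t(a)$. Hence $\cA\subseteq\cD(\sigma_{i/2})$.

The next step is taken from \cite{DCVD}. Given $a\in\cA$, choose $e\in\cA$ with $ea=a$, and $h\in\fM_\varphi^+$ with $\|h-e^*e\|\le\frac12$. Then $a^*a\le2a^*ha$. Since $\fN_\varphi\cD(\sigma_{i/2})\subseteq\fN_\varphi$, we have $h^{\frac12}a\in\fN_\varphi$, and so $a\in\fN_\varphi$. Thus $\cA=\cA^2\subseteq\fM_\varphi$.

The functional $\varphi|_{\cA}$ is positive and faithful. For $a,b\in\cA$, its algebraic slice satisfies $(\id\ot\varphi|_{\cA})((b\ot1)\Delta(a))=bT(a)$, where $T(a)\in M(C)\subseteq M(\cC)$. So it is a left integral.

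Finally, $A$ acts on the closure of $\Lambda(\cA)$, extending the GNS representation of $\varphi|_{\cA}$. If $x\in A$ acts as zero, then $\Lambda(xa)=0$, and so $xa=0$, for all $a\in\cA$. Thus $x=0$, and the representation is isometric.
\end{proof}

\section{The $C^*$-algebraic quantum groupoid and its dual}\label{sec6}

\subsection{The main theorem}

\begin{thm}\label{main}
For a weak multiplier Hopf ${}^*$-algebra $(\cA,\Delta)$, the following are equivalent:
\begin{enumerate}
\item Condition {\rm(P)} holds.
\item There is a faithful positive left integral $\varphi$ which is quasi-invariant, and such that $\varphi\circ S$ is a faithful positive right integral.
\item $(\cA,\Delta)$ has a completion to a locally compact quantum groupoid of separable type.
\end{enumerate}
In this case, the $C^*$-bialgebra $(A,\Delta)$ of the completion is unique, up to an isomorphism that is the identity on $\cA$. Every faithful positive left integral $\varphi$ extends to a left invariant KMS weight on $A$. The extension in Proposition~\ref{weight} is the left Haar weight of a completion if and only if $\varphi\circ S^2=\varphi$.
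\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) is Proposition~\ref{normalized} together with \eqref{psi}.

(2)$\Rightarrow$(3). A faithful positive left integral clearly gives (P). Propositions~\ref{bialgebra} and \ref{weight} provide (Q1)--(Q3), (Q5), and the left invariant weight. The functional $\psi$ of \eqref{psi} is a faithful positive left integral on $(\cA,\Delta^{\cop})$, whose target algebra is $\cB$. By Proposition~\ref{bialgebra}\,(3), it defines the same $C^*$-algebra $A$. So Proposition~\ref{weight}, applied to $(\cA,\Delta^{\cop})$, extends it to a right invariant KMS weight on $A$.

(3)$\Rightarrow$(1) and the uniqueness follow from Proposition~\ref{converse}. The last two assertions follow from Propositions~\ref{weight} and \ref{classify}\,(3).
\end{proof}

\begin{rem}
The data in \cite[Theorem~6.3]{K} form a weak multiplier Hopf ${}^*$-algebra satisfying (2), so that theorem is contained in the implication (2)$\Rightarrow$(3). If the given integral is not quasi-invariant, it has to be replaced as the Haar weight, but the $C^*$-algebra stays the same.

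Note also that the elements $x\in\cB$ for which (P) fails form, together with $0$, a two-sided ideal. (Use the Schwarz inequality for the functionals $\varphi(x'^*\,\cdot\,x')$, $x'\in\cB$.) So if $\cB$ is simple, a single non-zero positive left integral is enough.
\end{rem}

\subsection{Duality}

Let $\varphi$ be a faithful left integral, and write $\hat a=\varphi(\,\cdot\,a)$. By \cite[Section~2]{VDW3} (see also \cite[\S1.6]{K}), the space $\widehat{\cA}=\{\hat a:a\in\cA\}$ is a weak multiplier Hopf ${}^*$-algebra, with
\begin{gather*}
\omega\omega'=(\omega\ot\omega')\Delta,\qquad\omega^*(x)=\overline{\omega(S(x)^*)},\qquad\widehat S(\omega)=\omega S,\\
\bigl(\widehat\Delta(\omega)(1\ot\omega')\bigr)(x\ot y)=(\omega\ot\omega')\bigl((x\ot1)\Delta(y)\bigr),
\end{gather*}
and $\widehat\psi(\hat a)=\varepsilon(a)$ is a right integral on it. On the operator side, the dual object is built from the other leg of $W$; see \cite{Kmpi}. We show that the two constructions agree. For quantum groups, see \cite{VDdual}. Let $\Sigma$ be the flip on $\cH\ot\cH$.

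\begin{thm}\label{duality}
Let $\varphi$ be a faithful positive left integral with $\varphi S^2=\varphi$, and let $W$ be its partial isometry. Then $\widehat\psi$ is a faithful positive quasi-invariant left integral on $(\widehat{\cA},\widehat\Delta^{\cop})$, and its partial isometry is $\widehat W=\Sigma W^*\Sigma$. Consequently,
$$
\widehat A=\overline{\{(\omega\ot\id)(W):\omega\in\cB(\cH)_*\}}^{\,\|\ \|},\qquad y\mapsto\Sigma W(y\ot1)W^*\Sigma,
$$
is the $C^*$-bialgebra of a locally compact quantum groupoid of separable type, namely the completion of $(\widehat{\cA},\widehat\Delta^{\cop})$. Carrying out the construction twice gives back $(A,\Delta)$.
\end{thm}

\begin{proof}
Let $\omega\in\widehat{\cA}$ and $b\in\cA$. By \eqref{SL}, $\omega\hat b=\hat c$, where $c=(\omega S^{-1}\ot\id)(\Delta b)$. Hence $\widehat\psi(\omega\hat b)=\omega(S^{-1}(b))$. Taking $\omega=\hat a^*$, we obtain
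$$
\widehat\psi(\hat a^*\hat b)=\overline{\hat a(b^*)}=\varphi(a^*b).
$$
So $\widehat\psi$ is positive and faithful, with GNS map $\widehat\Lambda(\hat a)=\Lambda(a)$. Since $\varphi S^2=\varphi$, we have $\widehat S^2(\hat a)=\widehat{S^{-2}(a)}$, and so $\widehat\psi\widehat S^2=\widehat\psi$. By Proposition~\ref{classify}\,(3), applied to $(\widehat{\cA},\widehat\Delta^{\cop})$, the integral $\widehat\psi$ is quasi-invariant.

Recall that $W$ extends $a\ot b\mapsto\sum S^{-1}(b_{(1)})a\ot b_{(2)}$. By \eqref{SL},
$$
\sum\varphi\bigl(xS^{-1}(b_{(1)})a\bigr)\varphi(yb_{(2)})=(\hat a\ot\hat b)\bigl((x\ot1)\Delta(y)\bigr).
$$
This says that
$$
W\bigl(\widehat\Lambda(\omega)\ot\widehat\Lambda(\omega')\bigr)=(\widehat\Lambda\ot\widehat\Lambda)\bigl(\widehat\Delta(\omega)(1\ot\omega')\bigr).
$$
Comparing with Proposition~\ref{bialgebra}\,(1) for $\widehat\Delta^{\cop}$, we get $\widehat W^*=\Sigma W\Sigma$.

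Now apply Proposition~\ref{bialgebra}\,(2) and Theorem~\ref{main} to the dual. Its $C^*$-algebra is the closure of the slices $(\id\ot\omega)(\widehat W)=(\omega\ot\id)(W^*)$. Being self-adjoint, it equals $\widehat A$. Its comultiplication is $\widehat W^*(1\ot y)\widehat W=\Sigma W(y\ot1)W^*\Sigma$. The last assertion follows from $\Sigma\widehat W^*\Sigma=W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNS}
G.~B\"ohm, F.~Nill, and K.~Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221} (1999), 385--438.

\bibitem{DCT}
K.~De Commer and T.~Timmermann, \emph{Partial compact quantum groups}, J. Algebra \textbf{438} (2015), 283--324.

\bibitem{DCVD}
K.~De Commer and A.~Van Daele, \emph{Multiplier Hopf algebras imbedded in locally compact quantum groups}, Rocky Mountain J. Math. \textbf{40} (2010), 1149--1182.

\bibitem{K}
B.J.~Kahng, \emph{Construction of a $C^*$-algebraic quantum groupoid from a weak multiplier Hopf algebra}, \texttt{arXiv:2109.08803}.

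\bibitem{Kmpi}
B.J.~Kahng, \emph{Multiplicative partial isometries, manageability, and $C^*$-algebraic quantum groupoids}, \texttt{arXiv:2002.01995}.

\bibitem{KVD1}
B.J.~Kahng and A.~Van Daele, \emph{A class of $C^*$-algebraic locally compact quantum groupoids Part I. Motivation and definition}, Internat. J. Math. \textbf{29} (2018), 1850029.

\bibitem{KVD2}
B.J.~Kahng and A.~Van Daele, \emph{A class of $C^*$-algebraic locally compact quantum groupoids Part II. Main theory}, Adv. Math. \textbf{354} (2019), 106761.

\bibitem{Ku}
J.~Kustermans, \emph{The analytic structure of an algebraic quantum group}, \texttt{arXiv:funct-an/9707010}.

\bibitem{KuVa}
J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Scient. \'Ec. Norm. Sup. \textbf{33} (2000), 837--934.

\bibitem{KuVD}
J.~Kustermans and A.~Van Daele, \emph{$C^*$-algebraic quantum groups arising from algebraic quantum groups}, Internat. J. Math. \textbf{8} (1997), 1067--1139.

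\bibitem{PT}
G.K.~Pedersen and M.~Takesaki, \emph{The Radon--Nikodym theorem for von Neumann algebras}, Acta Math. \textbf{130} (1973), 53--87.

\bibitem{Tk}
M.~Takesaki, \emph{Theory of Operator Algebras II}, Encyclopaedia of Mathematical Sciences, vol.~125, Springer-Verlag.

\bibitem{Timm}
T.~Timmermann, \emph{Measured quantum groupoids associated to proper dynamical quantum groups}, J. Noncommut. Geom. \textbf{9} (2015), 35--82.

\bibitem{VD}
A.~Van Daele, \emph{An algebraic framework for group duality}, Adv. Math. \textbf{140} (1998), 323--366.

\bibitem{VDsep}
A.~Van Daele, \emph{Separability idempotents and multiplier algebras}, \texttt{arXiv:1301.4398}.

\bibitem{VDdual}
A.~Van Daele, \emph{Algebraic quantum groups and duality II. Multiplier Hopf ${}^*$-algebras with positive integrals}, \texttt{arXiv:2304.13482}.

\bibitem{VDW1}
A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras. The main theory}, J. Reine Angew. Math. \textbf{705} (2015), 155--209.

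\bibitem{VDW2}
A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras II. The source and target algebras}, \texttt{arXiv:1403.7906}.

\bibitem{VDW3}
A.~Van Daele and S.~Wang, \emph{Weak multiplier Hopf algebras III. Integrals and duality}, \texttt{arXiv:1701.04951}.

\end{thebibliography}

\end{document}
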